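\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\CRB}{\mathrm{CRB}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bl}{\bm{l}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}
\title{Near-Field 3D Localization of Multiple Targets via MIMO Radar: Sharp Cram\'er-Rao Bound Scaling Laws in Distance and Aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how the Cram\'er-Rao bound (CRB) for localizing $K$ targets with a near-field multiple-input multiple-output (MIMO) radar depends on the distance $d$ and the aperture $D$. We use the exact spherical-wave model and allow general waveforms and noise covariances. For one target on the axis of a square array, Hua, Xu, and Eldar showed that the CRB grows as $d^8$ and vanishes as $D\to\infty$. First, we prove that for every $K$ and almost every rigid scene, the CRB of each target is of order $(1+d/D)^{2m+2}/\ln(1+D^2/d^2)$, uniformly in both variables. Here $m\sim(30K)^{1/3}$ is an explicit integer, and the array needs $m+1$ antennas per side. The distance exponent is thus $8$ for $K\le2$, $10$ for $K=3,4$, and $12$ for $5\le K\le8$. Next, we obtain the leading constants in both limits and show that the worst scenes have exponent exactly $8K$. Finally, we prove that no array or waveform improves the generic exponent, and that attaining it for all parameters takes a waveform rank of order $K^{1/3}$. The exponent comes from a weighted Hermite interpolation problem, whose generic rank we determine in every degree.
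\end{abstract}

\section{Introduction}
Large arrays operating at short wavelengths place many sensing targets in the near field. There, the curvature of the wavefront lets a narrowband radar measure range as well as direction. Curvature fades with distance, so a basic design question is how fast the accuracy deteriorates and how much aperture restores it.

The Cram\'er-Rao bound (CRB) is the usual tool for this question. Single-target expressions are available for planar arrays \cite{delmas}, extremely large arrays \cite{wang}, and continuous surfaces \cite{damico}. Hua, Xu, and Eldar \cite{hua} derived the three-dimensional (3D) CRB of a multiple-input multiple-output (MIMO) radar for any number of targets, any waveform, and unknown colored noise. They then analyzed one target on the axis of an $n\times n$ array, with isotropic transmission and white Gaussian noise (WGN). Its lateral and axial CRBs grow as $d^6$ and $d^8$ with the distance $d$ \cite[Prop.~5]{hua}, and tend to zero as $n\to\infty$ \cite[Prop.~6]{hua}. Later work optimizes the transmit covariance \cite{isac} and the antenna positions \cite{liu}. The study \cite{wei} treats several moving targets, but derives its distance laws for a single one.

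A separate literature concerns closely spaced sources. Their CRB in one dimension was analyzed by Lee \cite{lee}; see \cite{wen} for recent results. In higher dimensions, the stability of a shrinking cluster is governed by polynomial interpolation at its points \cite{poon,flat,diab1,diab2}. We borrow from these works the idea of ordering a Taylor expansion by degree.

To our knowledge, neither line of work gives the distance law for several near-field targets. When a rigid scene recedes, directions merge at rate $1/d$ and inverse ranges at rate $1/d^2$. Moreover, the positions are real while the reflection coefficients are complex. These two features lead to a weighted interpolation problem in four variables. Our contributions are the following.
\begin{itemize}
\item First, we find the order of the CRB of each of $K$ targets, for almost every scene and jointly in distance and aperture (Proposition~\ref{p:main}). The scene may be off axis and the noise colored. The law covers the near field and the far field at once, and contains the two limits of \cite{hua} for the position CRB as endpoints of the case $K=1$.
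\item Next, we compute the leading constants in the large-distance and large-aperture limits. We also determine the worst exponent over all scenes (Propositions~\ref{p:dist}--\ref{p:worst}).
\item Finally, we show that the generic exponent is optimal over all arrays and waveforms. We give an order-optimal transmit covariance, and find the order of the least waveform rank that attains the exponent (Section~\ref{s:design}).
\end{itemize}
The interpolation result behind these laws (Proposition~\ref{p:rank}) is proved by the differential Horace method of Alexander and Hirschowitz \cite{ah,bo}, starting from a theorem of Baur and Draisma \cite{bd}. Related weighted problems are studied in \cite{rz}.

{\it Notations:} The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, $\odot$ is the entrywise product, and $\jj=\sqrt{-1}$. The subscript $\perp$ selects the first two coordinates of a vector. For a multi-index $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ and $\bp=(x,y,z)$, we put $\bp^\gamma=x^{\gamma_1}y^{\gamma_2}z^{\gamma_3}$, $|\gamma|=\gamma_1+\gamma_2+\gamma_3$, and $[\gamma]=\gamma_1+\gamma_2+2\gamma_3$. We call $[\gamma]$ the \emph{weight} of $\bp^\gamma$. The letters $c,C$ denote positive constants that may change between occurrences, and $A\asymp B$ means $cB\le A\le CB$.

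\section{System Model}
We adopt the model of \cite{hua}. The receiver (Rx) has antennas at $\bw_1,\dots,\bw_M$, and the transmitter (Tx) at $\bw'_1,\dots,\bw'_N$. With wave number $\nu$, let
\begin{equation}
g(\bw,\bl)=\frac{e^{-\jj\nu\|\bw-\bl\|}}{2\nu\|\bw-\bl\|},
\end{equation}
$\bm a(\bl)=[g(\bw_i,\bl)]_{i\le M}$, and $\bm v(\bl)=[g(\bw'_i,\bl)]_{i\le N}$. Targets at $\bl_1,\dots,\bl_K$ with reflection coefficients $b_1,\dots,b_K$ produce
\begin{equation}
\bm Y=\bm H\bm X+\bm Z,\qquad \bm H=\sum_{k=1}^K b_k\bm a(\bl_k)\bm v^T(\bl_k).
\end{equation}
The waveform $\bm X\in\mathbb C^{N\times L}$ is known, and $\bm R_X=\bm X\bm X^H/L$. The columns of $\bm Z$ are independent $\mathcal{CN}(\bm0,\bm Q)$ vectors with unknown $\bm Q\succ\bm0$.

We choose the axes so that the line of sight is $\be=(0,0,1)$, and write
\begin{equation}
\bl_k=d\be+\bp_k,\qquad \bp_k=(x_k,y_k,z_k).
\end{equation}
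A \emph{scene} consists of distinct offsets $\bp_k$ and nonzero coefficients $b_k$. It stays fixed as $d$ varies. We put $\bar b_k=b_ke^{-2\jj\nu z_k}$.

In the \emph{uniform planar array (UPA) setup}, the Tx and Rx share an $n\times n$ grid of spacing $s$ and aperture $D=ns$. The grid is centered at the origin, in any fixed plane that does not contain $\be$. We fix $d_0>0$ such that, for $d\ge d_0$, all targets lie strictly on the side of this plane to which $\be$ points. In the uniform bounds below, constants depend only on the scene, $\nu$, $s$, the plane, $d_0$, and the degree in question. They never depend on $n$, $d$, $\bm X$, or $\bm Q$.

\section{Near-Field CRB Scaling Laws}
Let $\bt=(\delta\bp_k,\delta b_k)_{k\le K}\in\mathbb R^{5K}$ be a perturbation of the scene, and let $\delta\bm H$ be the derivative of $\bm H$ along $\bt$. By \cite[Props.~1 and 2]{hua}, $\bm Q$ decouples from the target parameters, whose Fisher information matrix $\FF$ is given by
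\begin{equation}\label{fim}
\bt^T\FF\bt=2\|\bm Q^{-1/2}\,\delta\bm H\,\bm X\|^2 .
\end{equation}
Let $\CC=\FF^{-1}$, let $\CC_k$ be its $3\times3$ block for $\bp_k$, and let $\CRB_k=\tr\CC_k$. The diagonal entries of $\CC$ equal $\sup_{\bt}\theta_i^2/\bt^T\FF\bt$, and this formula also defines them when $\FF$ is singular.

\subsection{General Case with Multiple Targets}
For a polynomial $f$ on $\mathbb R^3$, put
\begin{equation}\label{func}
\bt[f]=\sum_{k=1}^K\big(\delta b_k f(\bp_k)+\bar b_k\,\delta\bp_k^T\nabla f(\bp_k)\big).
\end{equation}
Define $\bm T_q\bt=(\bt[\bp^\gamma])_{[\gamma]\le q}$. Separating real and imaginary parts, $\bm T_q$ is a real matrix with $5K$ columns and
\begin{equation}
\Delta_q=\lfloor (q+2)(q+4)(2q+3)/12\rfloor
\end{equation}
rows. Thus $\Delta_0,\Delta_1,\ldots=2,6,14,26,44,68,100,\dots$. Define $m=m(K)$ by
\begin{equation}\label{mK}
m=\begin{cases}\min\{q\ge2:\Delta_q\ge5K\},&K\ne5,\\ 4,&K=5.\end{cases}
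\end{equation}
Then $m\sim(30K)^{1/3}$ as $K\to\infty$.

A scene is \emph{generic} if, for each $q\le m$, every set of columns of $\bm T_q$ has the largest rank that it takes over all scenes. The other scenes lie in the zero set of a nonzero real polynomial in $(\bp_k,\bar b_k)_k$. Hence generic scenes form an open set of full measure. Every single-target scene is generic.

\begin{proposition}\label{p:rank}
For $q\ge2$, the largest rank of $\bm T_q$ over all scenes is $\min\{5K,\Delta_q\}$, except for $(q,K)=(3,5)$, where it is $24$. For a generic scene, $\bm T_m$ is injective, and for each $k$ the kernel of $\bm T_{m-1}$ contains a vector with $\delta\bp_k\ne\bm0$.
\end{proposition}
\begin{proof}See Appendix~\ref{a:rank}.\end{proof}

Let $\bm\Pi_q$ be the orthogonal projector onto the span of the vectors $\bm v^*(\bl_k)$, $k\le K$, and $\bm v^*(d\be)\odot[f(\bw_i')]_i$, where $f$ ranges over polynomials of degree at most $q$. In the UPA setup its rank is at most $K+(q+1)(q+2)/2$. Put
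\begin{equation}
\Phi_q=\frac{(1+d/D)^{2q+2}}{\ln(1+D^2/d^2)} .
\end{equation}
The following is our main result.

\begin{proposition}\label{p:main}
Consider the UPA setup and a generic scene. There is a constant $C_0$ such that the following hold for all $n\ge m+1$ and $d\ge d_0$ with $n+d\ge C_0$, all $\bm Q$, and all $k$. For every waveform,
\begin{equation}\label{lower}
\CRB_k\ge c\,\frac{\lambda_{\min}(\bm Q)}{L\lambda_{\max}(\bm R_X)}\,\Phi_m .
\end{equation}
If $\bm R_X\succeq\rho\bm\Pi_m$ with $\rho>0$, and in particular if $\bm R_X\succeq\rho\bm I$, then
\begin{equation}\label{upper}
\CRB_k\le C\,\frac{\lambda_{\max}(\bm Q)}{L\rho}\,\Phi_m .
\end{equation}
\end{proposition}
\begin{proof}See Appendices~\ref{a:exp} and~\ref{a:main}.\end{proof}

For $\bm R_X=\bm I$ and $\bm Q=\sigma^2\bm I$, this reads
\begin{equation}
\CRB_k\asymp\frac{\sigma^2}{L}\begin{cases}(d/D)^{2m+4},&d\ge D,\\ 1/\ln(1+D/d),&d\le D.\end{cases}
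\end{equation}
The power law therefore starts at distances comparable to the aperture. For a large array, this is far inside the Rayleigh distance $\nu D^2/\pi$. Table~\ref{tab} lists the exponent. For a generic scene, a second target does not raise it, while a third does. Five targets have exponent $12$, although counting parameters would suggest $10$.

\begin{table}[t]
\caption{Generic distance exponent, from \eqref{mK}}\label{tab}
\centering\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cccccccc}
$K$&1--2&3--4&5--8&9--13&14--20&21--28&29--38&39--50\\\hline
$2m+4$&8&10&12&14&16&18&20&22
\end{tabular}
\end{table}

We next identify the leading constant as $d\to\infty$, for more general arrays. Let $\bu=(u_1,u_2,\sqrt{1-u_1^2-u_2^2})$. The matrix $t^{-2}e^{2\jj\nu/t}\bm a(\bu/t)\bm v^T(\bu/t)$, $t>0$, extends analytically to $(u_1,u_2,t)=\bm0$. Let $\bm H_\gamma$ be its Taylor coefficient of $u_1^{\gamma_1}u_2^{\gamma_2}(-t)^{\gamma_3}$. Let $\bm P_q$ be the orthogonal projector onto $\ker\bm T_{q-1}\cap(\ker\bm T_q)^\perp$, with $\ker\bm T_{-1}=\mathbb R^{5K}$. Define the symmetric matrix $\FF_0$ by
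\begin{equation}\label{F0}
\bt^T\FF_0\bt=2\Big\|\bm Q^{-1/2}\!\sum_{[\gamma]\le m}(\bm P_{[\gamma]}\bt)[\bp^\gamma]\,\bm H_\gamma\bm X\Big\|^2 .
\end{equation}

\begin{proposition}\label{p:dist}
Fix a generic scene, the arrays, $\bm Q$, and $\bm R_X\succ\bm0$. Suppose that the Rx contains an $(m+1)\times(m+1)$ grid in a plane not parallel to $\be$. Suppose that the Tx contains $\lfloor m/2\rfloor+1$ antennas on a line not parallel to $\be$. Then $\FF_0\succ\bm0$, $\tr\CC\asymp d^{2m+4}$ as $d\to\infty$, and
\begin{equation}\label{limit}
\lim_{d\to\infty}\frac{\CC_k}{d^{2m+4}}=\big[\bm P_m\FF_0^{-1}\bm P_m\big]_{\bp_k,\bp_k}\ne\bm0 .
\end{equation}
The limit is positive definite if $5(K-1)\ge\Delta_{m-1}$.
\end{proposition}
\begin{proof}See Appendix~\ref{a:dist}.\end{proof}

The last condition holds, for example, for $K=4,7,8$ and $10\le K\le13$. In these cases the lateral and axial errors have the same order, in contrast to the gap between $d^6$ and $d^8$ for one target.

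For the opposite limit, let $\bm o_k$ be the projection of $\bl_k$ onto the array plane, and let $\partial$ denote the derivative in $\bl$ normal to that plane.

\begin{proposition}\label{p:ap}
In the UPA setup, let $\bm R_X=\bm I$ and $\bm Q=\sigma^2\bm I$, fix $d\ge d_0$, and suppose that the $\bm o_k$ are distinct. Define
\begin{equation*}
\bm M_{ik}=b_i^*b_kJ_0(\nu\|\bm o_i-\bm o_k\|)\sum_{\bw}\partial g(\bw,\bl_i)^*\,\partial g(\bw,\bl_k),
\end{equation*}
where $J_0$ is the Bessel function and $\bw$ ranges over the infinite grid $s\mathbb Z^2$. Then $\bm M\succ\bm0$. As $n\to\infty$ through odd values, the CRB of the normal coordinate of target $k$ is asymptotic to
\begin{equation}\label{aplim}
\frac{\sigma^2\nu^2s^2}{2\pi L\ln n}\,\big[(\mathfrak R\bm M)^{-1}\big]_{kk}.
\end{equation}
The CRB of each in-plane coordinate, multiplied by $\ln^2n$, has a finite positive limit.
\end{proposition}
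\begin{proof}See Appendix~\ref{a:ap}.\end{proof}

\subsection{Special Cases with One Target or Aligned Targets}
Take $K=1$, $\bp_1=\bm0$, a UPA perpendicular to $\be$, $\bm R_X=\bm I$, and $\bm Q=\sigma^2\bm I$. Then $\bm P_0,\bm P_1,\bm P_2$ select $\delta b$, $\delta\bp_\perp$, and $\delta z$. The matrix $\bm H_{(0,0,0)}$ is constant, and $\bm H_{(0,0,1)}$ has entries $\jj(\|\bw\|^2+\|\bw'\|^2)/(8\nu)$. Both are orthogonal to the lateral terms by symmetry. The variance of $\|\bw\|^2$ over the grid is $s^4(n^2-1)(n^2-4)/90$, so \eqref{limit} gives
\begin{equation*}
\lim_{d\to\infty}\frac{\CRB_1}{d^8}=\frac{1440\,\sigma^2\nu^2}{|b_1|^2L\,n^4(n^2-1)(n^2-4)s^4},
\end{equation*}
in agreement with \cite[Prop.~5]{hua}.

For $K\ge2$, some genericity assumption is necessary in Proposition~\ref{p:main}, as the worst case shows.

\begin{proposition}\label{p:worst}
For every scene, the upper bound \eqref{upper} of Proposition~\ref{p:main} holds with $m$ replaced throughout by $4K-2$. If $\bp_k=z_k\be$ and $\bar b_k$ is real for all $k$, then so does the lower bound \eqref{lower}. Hence the largest distance exponent over all scenes is exactly $8K$.
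\end{proposition}
\begin{proof}See Appendix~\ref{a:worst}.\end{proof}

\section{Waveform and Array Design}\label{s:design}
Consider a generic scene, WGN, and the power constraint $\tr\bm R_X\le P$. Since $\lambda_{\max}(\bm R_X)\le P$, Proposition~\ref{p:main} gives, for $L\ge\rank\bm\Pi_m$,
\begin{equation}
\inf_{\tr\bm R_X\le P}\CRB_k\asymp\frac{\sigma^2}{LP}\,\Phi_m .
\end{equation}
The covariance $P\bm\Pi_m/\rank\bm\Pi_m$ attains this order for all targets at once. It uses the target positions, as is possible in tracking. Isotropic transmission of the same total power loses a factor of order $n^2$.

Changing the array does not reduce the exponent. Put
\begin{equation}
B_q=\frac{\lambda_{\min}(\bm Q)}{L\lambda_{\max}(\bm R_X)}\,\frac{d^4}{MN}\Big(\frac dD\Big)^{2q}.
\end{equation}

\begin{proposition}\label{p:conv}
Let the antennas be placed arbitrarily within distance $D\ge s$ of the origin, and let $d\ge CD$.
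\begin{enumerate}
\item For every scene and waveform, $\tr\CC\ge cB_m$. For a generic scene, $\CRB_k\ge cB_m$ for every $k$.
\item If the Rx is planar, $\rank\bm R_X=r$, and $r(q+1)(q+2)<5K$, then $\tr\CC\ge cB_{q+1}$ for every scene.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{a:conv}.\end{proof}

Take a generic scene and arrays as in Proposition~\ref{p:dist}, with a planar Rx. Let $r^\star$ be the least waveform rank for which $\tr\CC=O(d^{2m+4})$. Activating only $\lfloor m/2\rfloor+1$ collinear Tx antennas achieves this order. Together with Proposition~\ref{p:conv}, this gives
\begin{equation}
\frac{5K}{(m+1)(m+2)}\le r^\star\le\Big\lfloor\frac m2\Big\rfloor+1,
\end{equation}
and both sides are of order $K^{1/3}$. For a phased array, where $r=1$, the exponent of $\tr\CC$ is at least $2\sqrt{5K}$.

\section{Conclusion}
We determined the order of the near-field localization CRB for any number of targets, jointly in distance and aperture, and its leading constants in both limits. The distance exponent is $2m(K)+4$ for almost every scene and $8K$ in the worst case, and no array or waveform improves the former. We have not classified the exponents of the remaining non-generic scenes. The condition $n\ge m+1$ is sufficient, and we do not claim that it is necessary for $K\ge2$.

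\appendix

\subsection{Proof of Proposition \ref{p:rank}}\label{a:rank}
Call a polynomial \emph{singular} at a point if it vanishes there together with its gradient. A statement about \emph{general} points is one that holds outside a proper algebraic set. A matrix with polynomial entries has its largest rank at general points, so one configuration suffices to bound that rank from below.

Let $V_q$ be the space of polynomials $f_0+\tau f_1$, where $f_0,f_1$ are real combinations of the monomials $\bp^\gamma$ with $[\gamma]\le q$. Its dimension is $\Delta_q$. A real combination of the rows of $\bm T_q$ is a functional $\mathfrak R\,\bt[f_0+\jj f_1]$. Assume $\mathfrak R\bar b_k\ne0$ and put $\tau_k=-\mathfrak I\bar b_k/\mathfrak R\bar b_k$. The functional vanishes exactly when $f_0=f_1=0$ and $\nabla f_0+\tau_k\nabla f_1=\bm0$ at each $\bp_k$. This means that $f_0+\tau f_1$ is singular at each $(\bp_k,\tau_k)\in\mathbb R^4$.

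Let $\psi_q(K)$ be the dimension of the subspace of $V_q$ singular at $K$ general points, and write $t_+=\max\{t,0\}$. We must show that
\begin{equation}\label{claim}
\psi_q(K)=(\Delta_q-5K)_+\qquad(q\ge2),
\end{equation}
except that $\psi_3(5)=2$. The inequality $\ge$ in \eqref{claim} is automatic.

Let $W_q\subset V_q$ consist of the polynomials free of $z$. It has dimension $\Gamma_q=(q+1)(q+2)$, and $V_q=W_q\oplus zV_{q-2}$. We use two facts.

(F1) For $q\ge1$, the subspace of $W_q$ singular at $K$ general points of $\mathbb R^3$ has dimension $(\Gamma_q-4K)_+$, except for $(q,K)=(3,5)$, where it has dimension $1$. By Terracini's lemma, this is \cite[Thm.~1.3]{bd} for $\mathbb P^2\times\mathbb P^1$ in degree $(q,1)$. Generic ranks over $\mathbb R$ and $\mathbb C$ agree.

(F2) Let $E$ be a finite-dimensional space of polynomials, and $E_0$ its subspace vanishing on a hyperplane. Vanishing at $u$ general points of the hyperplane cuts $E$ to dimension $\max\{\dim E-u,\dim E_0\}$. Indeed, each point lowers the dimension until $E_0$ is reached.

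We also need the differential Horace lemma \cite{ah,bo}, in a form with a short proof.

\begin{lemma}\label{l:horace}
Let $V=W\oplus tV'$ be a finite-dimensional space of polynomials in $(\bm y,t)$, with $W$ free of $t$. Let $\mathcal S$ be a finite set off the hyperplane $t=0$, and let $\mathcal A,\mathcal B$ be disjoint finite sets in it. Suppose that no nonzero element of $W$ is singular on $\mathcal A$ and zero on $\mathcal B$. Let $E'$ consist of the $G\in V'$ that are singular on $\mathcal S$, vanish on $\mathcal A$, and whose restriction to $t=0$ is singular on $\mathcal B$. Then the subspace of $V$ singular at $|\mathcal S|+|\mathcal A|+|\mathcal B|$ general points has dimension at most $\dim E'$.
\end{lemma}
\begin{proof}
Move each $(\bm y,0)\in\mathcal B$ to $(\bm y,\delta)$, with $\delta\ne0$ small. Let $f+tG$ be singular on the resulting configuration. On $\mathcal A$, $f$ is singular and $G=0$. At $(\bm y,\delta)$,
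\begin{equation*}
G+\delta\partial_tG=0,\quad f+\delta G=0,\quad\nabla_{\bm y}f+\delta\nabla_{\bm y}G=\bm0 .
\end{equation*}
Hence $G(\bm y,\delta)=O(\delta)\|G\|$ and $f(\bm y)=O(\delta^2)\|G\|$. The hypothesis gives $\|f\|=O(\delta^2)\|G\|$, and then $\nabla_{\bm y}G(\bm y,\delta)=O(\delta)\|G\|$. So the solution space embeds in $V'$ through $G$. Along a sequence $\delta\to0$, its images converge to a subspace of the same dimension. The estimates above, and $\|f\|/\|G\|\to0$, show that this subspace lies in $E'$.
\end{proof}

\emph{Degrees $1$ to $3$.} Since $V_1=W_1$, (F1) gives $\psi_1(1)=2$ and $\psi_1(2)=0$. For $q=2,3$, write an element of $V_q$ as $f+zG$, with $f\in W_q$ and $G\in W_{q-2}$. The conditions on $\partial_z$ force $G$ to vanish at $K$ general points, which leaves dimension $(\Gamma_{q-2}-K)_+$. Adding the dimension in (F1) gives \eqref{claim} outside the exceptional case, and $\psi_3(5)\le2$.

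For five points, some nonzero element of $W_1$ vanishes at all of them. So does a two-dimensional subspace of the seven-dimensional span of $\{\bp^\gamma:[\gamma]\le2\}$. The products lie in $V_3$ and are singular at the five points. Thus $\psi_3(5)=2$.

\emph{Degree $4$.} Let $U_q\subset V_q$ consist of the polynomials free of $x$. Then $V_q=U_q\oplus xV_{q-1}$, $\dim U_3=12$, and $\dim U_4=18$.

(i) Singularity at two general points of $\mathbb R^3$ imposes eight independent conditions on $U_3$. The two $z$-derivatives can be prescribed using $z$ and $yz$. The other six values can then be prescribed by cubic Hermite interpolation in $y$.

(ii) Singularity at four general points cuts $U_4$ to dimension $2$. To see this, apply Lemma~\ref{l:horace} with $t=z$, $|\mathcal A|=3$, $|\mathcal B|=1$, and $\mathcal S=\emptyset$. A polynomial of bidegree $(4,1)$ in $(y,\tau)$ that is singular on $\mathcal A$ equals $\prod_{i=1}^3(y-y_i)$ times a polynomial of bidegree $(1,1)$ vanishing on $\mathcal A$. This leaves one dimension, which $\mathcal B$ removes. For $G\in E'\subset U_2$, the restriction to $z=0$ lies in a six-dimensional space. It is singular at one point and zero at three general points, so it vanishes. Thus $E'$ is spanned by $z$ and $z\tau$.

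Now apply Lemma~\ref{l:horace} to $V_4$ with $t=x$, $|\mathcal A|=4$, $|\mathcal B|=2$, and $|\mathcal S|=3$. Its hypothesis holds by (ii). By (i), each $G\in E'\subset V_3$ vanishes on $x=0$, since $12-8-4=0$. So $G/x\in V_2$ is singular at three general points, and is zero. Hence $\psi_4(9)=0$.

The $45$ conditions at nine general points therefore have rank $44$, and satisfy exactly one linear relation. If eight general points gave dependent conditions, this relation would be supported on each of the nine subsets of size eight, which is impossible. So $\psi_4(8)=4$. Removing points preserves independence, and adding points preserves $\psi_4=0$. This proves \eqref{claim} for $q=4$.

\emph{Degrees $q\ge5$.} We use induction. It suffices to treat $K=\lfloor\Delta_q/5\rfloor$ and $K=\lceil\Delta_q/5\rceil$. Write $\Gamma_q=4u+\epsilon$ with $\epsilon\in\{0,2\}$, so that $u\ge10$, and put $K'=K-u-\epsilon$. We check below that $K'\ge1$. Apply Lemma~\ref{l:horace} with $t=z$ and general sets of sizes $|\mathcal A|=u$, $|\mathcal B|=\epsilon$, and $|\mathcal S|=K'$. Its hypothesis holds by (F1).

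We have $5(K-u)\le\Delta_{q-2}+\epsilon+4-u\le\Delta_{q-2}$, and $K-u\le4$ when $q=5$. By induction, $K-u$ general points impose independent conditions on $V_{q-2}$. Adding an affine function of $(x,y)$ to $z$ preserves $V_{q-2}$ and can move two general points onto $z=0$. So the conditions at $\mathcal S$ and $\mathcal B$ in the definition of $E'$ are independent, and leave dimension $\Delta_{q-2}-5K'-4\epsilon$. The subspace vanishing on $z=0$ has dimension $\psi_{q-4}(K')$. By (F2),
\begin{equation}\label{rec}
\psi_q(K)\le\max\{\Delta_q-5K,\ \psi_{q-4}(K')\}.
\end{equation}
For $q=5$, we have $K\in\{13,14\}$ and $K'=K-12$. Then \eqref{rec} gives $\psi_5(13)\le3$ and $\psi_5(14)=0$, as required. For $q\ge6$, the inequality $\Gamma_{q-2}\ge\Gamma_q/4+12$ gives
\begin{equation*}
5K'\ge\Delta_{q-4}+\Gamma_{q-2}-u-4\epsilon-4\ge\Delta_{q-4}.
\end{equation*}
So $\psi_{q-4}(K')=0$ by induction. The exceptional case does not occur, since $25<\Delta_3$. This proves \eqref{claim}.

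\emph{The kernel.} For a generic scene, $\bm T_m$ is now injective and $\bm T_{m-1}$ is not. For $m=2$, the latter holds because $\bm T_1$ does not involve $\delta z_k$. The columns of $\bm T_{m-1}$ for the $\delta b_k$ have rank $\min\{2K,\Delta_{m-1}\}$. If every kernel vector had all $\delta\bp_k=\bm0$, then $\rank\bm T_{m-1}=3K+\min\{2K,\Delta_{m-1}\}$. This number equals $5K$ or exceeds $\Delta_{m-1}$, and both are impossible. So some kernel vector has $\delta\bp_k\ne\bm0$ for some $k$. This happens exactly when deleting the three columns of $\delta\bp_k$ lowers the rank by less than three. By symmetry, that condition does not depend on $k$ for a generic scene. \qed

\subsection{Expansion of the Channel}\label{a:exp}
Let all antennas lie within distance $D\ge s$ of the origin. Put $\eta=D/d$, $\kappa=1/D$, $\hat\bw=\bw/D$, $\bm a_0=\bm a(d\be)$, and $\bm v_0=\bm v(d\be)$. We assume $\eta\le\eta_0$ for a sufficiently small constant $\eta_0$. In particular, $d\ge s/\eta_0$ is large.

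For $\bl=d\be+\bp=r\bu$ with $\|\bu\|=1$, define
\begin{equation*}
\tilde\bp=(du_1,\,du_2,\,d-d^2/r),\quad\tilde b=b\,(d/r)^2e^{-2\jj\nu(r-d)}.
\end{equation*}
As $d\to\infty$, the map $(\bp,b)\mapsto(\tilde\bp,\tilde b)$ converges in $C^1$ on bounded sets to $(\bp,be^{-2\jj\nu z})$. Its Jacobian and the inverse Jacobian are bounded, and $\delta\tilde\bp=(\bm I+O(1/d))\delta\bp$. This change of variables therefore affects neither the orders of $\CRB_k$ and $\tr\CC$ nor the limit \eqref{limit}. Whenever we use this appendix, $\bt$, $\FF$, $\bt[f]$, and $\bm T_q$ refer to the \emph{scaled scene} $(\tilde\bp_k,\tilde b_k)$, which tends to $(\bp_k,\bar b_k)$.

Define
\begin{equation*}
S(\bu_\perp,T)=\sqrt{1-2T\bu^T\hat\bw+T^2\|\hat\bw\|^2},\quad A=\frac{S-1}{T}.
\end{equation*}
With $T=D/r$, we have $g(\bw,\bl)/g(\bm0,\bl)=S^{-1}e^{-\jj\nu DA}$. Put $\bm\alpha=\eta\tilde\bp_\perp$ and $\beta=\eta^2\tilde z$. Then $\bu_\perp=\kappa\bm\alpha$ and $T=\eta-\kappa\beta$ exactly. Hence
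\begin{align*}
&g(\bw,\bl)=g(\bw,d\be)\,\frac{g(\bm0,\bl)}{g(\bm0,d\be)}\,E(\hat\bw),\\
&E=\frac{S(\bm0,\eta)}{S(\kappa\bm\alpha,\eta-\kappa\beta)}\,
e^{-\jj\nu[A(\kappa\bm\alpha,\eta-\kappa\beta)-A(\bm0,\eta)]/\kappa}.
\end{align*}
The difference quotient in the exponent is the average of $\bm\alpha^T\nabla_{\bu_\perp}A-\beta\partial_TA$ along a segment. So $E$ is holomorphic and bounded in $(\bm\alpha,\beta,\eta)$ on a fixed polydisc, uniformly for $\|\hat\bw\|\le1$ and $0\le\kappa\le1/s$, and is continuous in $\kappa$.

Let $h_\gamma(\hat\bw,\hat\bw';\eta,\kappa)$ be the coefficient of $(\bm\alpha,\beta)^\gamma$ in $E(\hat\bw)E(\hat\bw')$. Let $\bm h_\gamma(\eta)$ be the $M\times N$ matrix of its values on antenna pairs. Then $\bm H=(\bm a_0\bm v_0^T)\odot\sum_\gamma\eta^{[\gamma]}\bm h_\gamma(\eta)\sum_k\tilde b_k\tilde\bp_k^\gamma$, and so
\begin{equation}\label{series}
\delta\bm H=(\bm a_0\bm v_0^T)\odot\sum_\gamma\chi_\gamma\bm h_\gamma(\eta),\qquad\chi_\gamma=\eta^{[\gamma]}\bt[\bp^\gamma].
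\end{equation}
Cauchy's estimates bound $|h_\gamma|$ and $|\partial_\eta h_\gamma|$ by $C^{1+|\gamma|}$. Also $|\bt[\bp^\gamma]|\le C^{1+|\gamma|}\|\bt\|$. For fixed $q$, with $\bm\chi=(\chi_\gamma)_{[\gamma]\le q}$, it follows that
\begin{equation}\label{trunc}
\delta\bm H=(\bm a_0\bm v_0^T)\odot\Big(\sum_{[\gamma]\le q}\chi_\gamma\bm h_\gamma(0)+\bm E_q\Big),
\end{equation}
where every entry of $\bm E_q$ is at most $C(\eta\|\bm\chi\|+\eta^{q+1}\|\bt\|)$ in modulus. The entries of $\bm a_0\bm v_0^T$ have modulus $\asymp d^{-2}$.

\begin{lemma}\label{l:ind}
At $\eta=0$, $h_\gamma$ is a polynomial of degree $[\gamma]$ in $(\hat\bw,\hat\bw')$. If the arrays satisfy the conditions of Proposition~\ref{p:dist} with $q$ in place of $m$, then the matrices $\bm h_\gamma(0)$, $[\gamma]\le q$, are linearly independent for each $\kappa\in[0,1/s]$.
\end{lemma}
\begin{proof}
We have
\begin{equation*}
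A=-\bu^T\hat\bw+\tfrac T2\big(\|\hat\bw\|^2-(\bu^T\hat\bw)^2\big)+\textstyle\sum_{i\ge2}T^iA_i,
\end{equation*}
where $A_i$ has degree $i+1$ in $\hat\bw$. The coefficient of $T^i$ in $\ln S$ has degree $i$. Give $\bm\alpha$ weight one and $\beta$ weight two. At $\eta=0$, $\ln E$ then equals $\jj\nu(\bm\alpha^T\hat\bw_\perp+\beta\|\hat\bw_\perp\|^2/2)$ plus terms whose degree in $\hat\bw$ is less than their weight. So $h_\gamma$ has degree $[\gamma]$, and its top part is a nonzero multiple of $\mu_1^{\gamma_1}\mu_2^{\gamma_2}\xi^{\gamma_3}$, where
\begin{equation*}
\bm\mu=\hat\bw_\perp+\hat\bw'_\perp,\qquad\xi=\|\hat\bw_\perp\|^2+\|\hat\bw'_\perp\|^2 .
\end{equation*}

Parametrize the Rx plane by $\hat\bw_\perp$, and the Tx line by $\hat\bw'=\hat\bw'_0+t\bm f$, where $\bm f_\perp\ne\bm0$. A nontrivial combination of the $h_\gamma$ with $[\gamma]\le q$ becomes a polynomial $F(\hat\bw_\perp,t)$ of degree at most $q$. Its top part can be written as
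\begin{equation*}
\sum_{i\le q/2}(\xi-\|\bm\mu\|^2)^i\phi_i(\bm\mu),
\end{equation*}
with polynomials $\phi_i$ that are not all zero, $\bm\mu=\hat\bw_\perp+t\bm f_\perp$, and $\xi-\|\bm\mu\|^2=-2t\bm f_\perp^T\hat\bw_\perp$. The least $i$ with $\phi_i\ne0$ gives a nonzero coefficient of $t^i$. So the top part is not divisible by $t^{\lfloor q/2\rfloor+1}$.

Suppose that $F$ vanishes on all antenna pairs. The Rx grid determines polynomials of degree $q$, so $F(\cdot,t_i)\equiv0$ at the $\lfloor q/2\rfloor+1$ Tx parameters $t_i$. Then $\prod_i(t-t_i)$ divides $F$, and $t^{\lfloor q/2\rfloor+1}$ divides its top part. This is a contradiction.
\end{proof}

For any orthogonal projector $\bm\Pi$ with $\bm R_X\succeq\rho\bm\Pi$, \eqref{fim} gives
\begin{equation}\label{sand}
\frac{2L\rho\|\delta\bm H\,\bm\Pi\|^2}{\lambda_{\max}(\bm Q)}\le\bt^T\FF\bt\le\frac{2L\lambda_{\max}(\bm R_X)\|\delta\bm H\|^2}{\lambda_{\min}(\bm Q)} .
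\end{equation}

\begin{lemma}\label{l:two}
For $\eta\le\eta_0$, the following hold.
\begin{enumerate}
\item For any arrays, $\bm T_{q-1}\bt=\bm0$ implies $\bt^T\FF\bt\le C\|\bt\|^2/B_q$.
\item In the UPA setup, let $n\ge q+1$ and $\bm R_X\succeq\rho\bm\Pi_q$, and let $\bm T_q$ be injective at $(\bp_k,\bar b_k)$. Then $\FF\succeq cL\rho\,\eta^{2q+4}\bm I/\lambda_{\max}(\bm Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, use \eqref{trunc} with $q-1$ in place of $q$. Then $\bm\chi=\bm0$, so $\|\delta\bm H\|^2\le CMNd^{-4}\eta^{2q}\|\bt\|^2$. Now apply \eqref{sand}.

For part 2, consider the form $n^{-4}\|\sum_{[\gamma]\le q}\chi_\gamma\bm h_\gamma(0)\|^2$. By Lemma~\ref{l:ind}, it is positive definite for each $n\ge q+1$ and $\kappa\in[0,1/s]$. As $n\to\infty$, it converges uniformly in $\kappa$ to an integral over a product of two unit squares, which is also positive definite. By compactness, it is at least $c\|\bm\chi\|^2$.

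The main term of \eqref{trunc} thus has norm at least $cn^2d^{-2}\|\bm\chi\|$. By Lemma~\ref{l:ind}, its conjugated rows lie in the range of $\bm\Pi_q$, so it is unchanged by right multiplication by $\bm\Pi_q$. Injectivity persists at the scaled scene, so $\|\bm\chi\|\ge\eta^q\|\bm T_q\bt\|\ge c\eta^q\|\bt\|$. The remainder therefore has norm at most $C\eta n^2d^{-2}\|\bm\chi\|$. For small $\eta_0$, we obtain $\|\delta\bm H\bm\Pi_q\|\ge cn^2d^{-2}\eta^q\|\bt\|$. Use $n/d=\eta/s$ and \eqref{sand}.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}\label{a:main}
We use two consequences of the variational formula for $\CC$. First, $\CRB_k\ge\|\delta\bp_k\|^2/\bt^T\FF\bt$ for every $\bt$. Second, $\CRB_k\le3/I$ if $\bt^T\FF\bt\ge I\|\delta\bp_k\|^2$ for all $\bt$.

\emph{The case $\eta\le\eta_0$.} Here $\Phi_m\asymp\eta^{-2m-4}\asymp d^4\eta^{-2m}/(MN)$. The upper bound follows from Proposition~\ref{p:rank} and part 2 of Lemma~\ref{l:two}. Near a generic scene, $\bm T_{m-1}$ has constant rank, so its kernel varies continuously. By Proposition~\ref{p:rank}, the kernel at the scaled scene contains a unit vector with $\|\delta\tilde\bp_k\|\ge c$. Part 1 of Lemma~\ref{l:two} gives the lower bound.

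\emph{The case $\eta>\eta_0$.} We return to the original coordinates. Now $\Phi_m\asymp1/\ln(1+\eta^2)$, and a large $C_0$ forces $n$ to be large. The height of each target above the array is $\asymp d$, so $\|\bw-\bl_k\|\asymp d+\|\bw\|$ on the array. Consequently $|\partial g(\bw,\bl_k)|\le Cd/(d+\|\bw\|)^2$. Comparing sums with integrals gives
\begin{equation}\label{norms}
\|\bm v(\bl_k)\|^2\asymp\ln(1+\eta^2),\qquad\|\partial\bm v(\bl_k)\|^2\le C,
\end{equation}
and $\bm a=\bm v$. A unit displacement of target $k$ normal to the array therefore has $\|\delta\bm H\|^2\le C\ln(1+\eta^2)$. With \eqref{sand}, this proves \eqref{lower}.

The upper bound needs the following lemma. For $\alpha_k\in\mathbb C$ and $\bm\beta_k\in\mathbb C^3$, put
\begin{equation*}
U(\bw)=\sum_k\big(\alpha_kg(\bw,\bl_k)+\bm\beta_k^T\nabla_{\bl}\,g(\bw,\bl_k)\big).
\end{equation*}

\begin{lemma}\label{l:res}
For every scene in the UPA setup, the following hold.
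\begin{enumerate}
\item If $d\ge d_0$ and $U$ vanishes on the infinite grid $s\mathbb Z^2$ or $s(\mathbb Z+\frac12)^2$, then all $\alpha_k$ and $\bm\beta_k$ are zero.
\item For all sufficiently large $n$ and all $d_0\le d\le D/\eta_0$,
\begin{equation*}
\sum_i|U(\bw_i)|^2\ge c\sum_k(|\alpha_k|^2+\|\bm\beta_k\|^2).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
We use two standard consequences of Rellich's lemma for the Helmholtz equation \cite[Ch.~2]{ck}. An entire solution that satisfies the Sommerfeld radiation condition is zero. A radiating solution outside a ball with zero far-field pattern is zero there. Note also that if $U$ vanishes on an open subset of $\mathbb R^3$, then by analyticity it vanishes away from the $\bl_k$. Its singularities of orders two and one at $\bl_k$ then give $\bm\beta_k=\bm0$ and $\alpha_k=0$.

For part 1, take a ray $\varrho\bo$, $\|\bo\|=1$, from the origin through a grid point. It contains infinitely many grid points. The function $\varrho e^{\jj\nu\varrho}U(\varrho\bo)$ is holomorphic in $1/\varrho$ near $0$, where its zeros accumulate. So $U$ vanishes far out on the ray, and by analyticity on the whole ray. Such rays are dense, so $U$ vanishes on the array plane. The odd reflection of $U$ from the target-free half-space is then an entire radiating solution, and hence zero.

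If part 2 fails, there is a sequence with $n\to\infty$ and unit coefficient vectors along which the left side tends to zero. Pass to a subsequence on which $n$ has fixed parity, the coefficients converge, and $d$ converges in $[d_0,\infty]$. A finite limit of $d$ contradicts part 1.

If $d\to\infty$, keep only the antennas $\bw=d\bm y$ with $\bm y$ in the centered square of side $\eta_0/2$. Put $\bo=(\be-\bm y)/\|\be-\bm y\|$. Then $g(\bw,\bl_k)=g(\bw,d\be)(e^{-\jj\nu\bo^T\bp_k}+O(1/d))$, and $\nabla_{\bl}g=g\cdot(-\jj\nu\bo+O(1/d))$. The partial sum is a Riemann sum with limit
\begin{equation*}
\int\Big|\sum_k(\alpha_k-\jj\nu\bm\beta_k^T\bo)e^{-\jj\nu\bo^T\bp_k}\Big|^2\frac{\mathrm d\bm y}{4\nu^2s^2\|\be-\bm y\|^2}.
\end{equation*}
So the inner sum vanishes on an open subset of the unit sphere, and by analyticity on all of it. Up to a constant, it is the far-field pattern in direction $-\bo$ of the field $U$ with sources at the $\bp_k$. Hence all coefficients vanish, a contradiction.
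\end{proof}

The unit vector $\bm f=\bm v^*(\bl_k)/\|\bm v(\bl_k)\|$ lies in the range of $\bm\Pi_m$. The vector $\delta\bm H\bm f$ has the form $[U(\bw_i)]_i$, with $\bm\beta_k=b_k\|\bm v(\bl_k)\|\delta\bp_k$. By Lemma~\ref{l:res} and \eqref{norms},
\begin{equation*}
\|\delta\bm H\bm\Pi_m\|^2\ge\|\delta\bm H\bm f\|^2\ge c\ln(1+\eta^2)\|\delta\bp_k\|^2 .
\end{equation*}
With \eqref{sand}, this proves \eqref{upper}. The case $\eta>\eta_0$ used neither genericity nor the value of $m$. \qed

\subsection{Proof of Proposition \ref{p:dist}}\label{a:dist}
Fix $D\ge s$ so that all antennas lie within distance $D$ of the origin. As $d\to\infty$, $d^2e^{2\jj\nu d}\bm a_0\bm v_0^T\to\bm H_{(0,0,0)}$, which has no zero entry. The formula for $E$ at $\eta=0$ shows that $\bm H_\gamma=D^{[\gamma]}\bm H_{(0,0,0)}\odot\bm h_\gamma(0)$. By Lemma~\ref{l:ind}, the $\bm H_\gamma$ with $[\gamma]\le m$ are independent.

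Since $\bm X$ has full row rank, $\bt^T\FF_0\bt=0$ forces $(\bm P_q\bt)[\bp^\gamma]=0$ whenever $[\gamma]=q\le m$. Then $\bm P_q\bt\in\ker\bm T_q$, so $\bm P_q\bt=\bm0$. Injectivity of $\bm T_m$ gives $\sum_{q=0}^m\bm P_q=\bm I$. Hence $\FF_0\succ\bm0$.

Let $\bm P_q(d)$ be the corresponding projectors at the scaled scene. The ranks are locally constant, so $\bm P_q(d)\to\bm P_q$. Put $\bm S_d=\sum_{q=0}^md^q\bm P_q(d)$, and substitute $\bm S_d\bt$ into \eqref{series}. The component $\bm P_q(d)\bt$ annihilates all monomials of weight less than $q$. For $[\gamma]\le m$, it follows that
\begin{equation*}
d^{-[\gamma]}(\bm S_d\bt)[\bp^\gamma]\to(\bm P_{[\gamma]}\bt)[\bp^\gamma].
\end{equation*}
The terms with $[\gamma]>m$ contribute $O(1/d)$ in total. Therefore $d^4\bm S_d\FF\bm S_d\to\FF_0$. Since $d^{-m}\bm S_d\to\bm P_m$, we get $d^{-2m-4}\FF^{-1}\to\bm P_m\FF_0^{-1}\bm P_m$.

The range of $\bm P_m$ is $\ker\bm T_{m-1}$. So the rank of the block in \eqref{limit} is the dimension of the projection of this kernel onto $\delta\bp_k$. This is positive by Proposition~\ref{p:rank}. If $5(K-1)\ge\Delta_{m-1}$, then $m\ge3$, and the same proposition shows that the columns of the other $K-1$ targets span $\mathbb R^{\Delta_{m-1}}$. Every $\delta\bp_k$ then extends to a kernel vector, so the rank is three. \qed

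\subsection{Proof of Proposition \ref{p:ap}}\label{a:ap}
Write $\bw=\varrho\bo$ in the array plane, with $\|\bo\|=1$. As $\varrho\to\infty$,
\begin{equation*}
g(\bw,\bl_k)=g(\bw,\bm0)\big(e^{\jj\nu\bo^T\bm o_k}+O(1/\varrho)\big).
\end{equation*}
The in-plane gradient has the same form with an extra factor $\jj\nu\bo$, while $\partial g=O(\varrho^{-2})$. Put $\Lambda=\pi\ln n/(2\nu^2s^2)$. For a continuous function $\phi$ on the unit circle, $\Lambda^{-1}\sum_{\bw\ne\bm0}|g(\bw,\bm0)|^2\phi(\bo)$ tends to the mean of $\phi$. The $O(1/\varrho)$ errors give convergent sums, as do all inner products of steering vectors and their derivatives that involve $\partial g$.

By \eqref{fim}, $\FF$ is $2L/\sigma^2$ times the real Gram matrix of the derivatives of $\bm H$. Divide the derivatives in the normal coordinates by $\Lambda^{1/2}$, and all others by $\Lambda$. The inner products between the two groups are then $O(\Lambda^{-1/2})$.

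The Gram matrix of the normal group tends to $2\mathfrak R\bm M$, since the mean of $e^{\jj\nu\bo^T(\bm o_k-\bm o_i)}$ is $J_0(\nu\|\bm o_i-\bm o_k\|)$. The Bessel matrix is positive semidefinite with unit diagonal. The other factor of $\bm M$ is positive definite by part 1 of Lemma~\ref{l:res}. So $\bm M\succ\bm0$ by the Schur product theorem.

The Gram matrix of the other group tends to that of the functions $e^{\jj\nu\bm\mu^T\bm o_k}$ multiplied by $1$, $\jj$, $\jj\nu b_k\mu_1$, and $\jj\nu b_k\mu_2$. Here $\bm\mu=\bo+\bo'$, with $\bo,\bo'$ uniform on the circle. These functions are independent over $\mathbb R$, because $\bm\mu$ fills a disc and the $\bm o_k$ are distinct. The limit is thus block diagonal and positive definite. Inverting it gives \eqref{aplim} and the in-plane statement. \qed

\subsection{Proof of Proposition \ref{p:worst}}\label{a:worst}
By Appendix~\ref{a:main}, only $\eta\le\eta_0$ needs attention. Fix $k$. For $i\ne k$, choose an affine function $\ell_i$ with $\ell_i(\bp_i)=0\ne\ell_i(\bp_k)$. For affine $\phi$, the monomials of $\phi\prod_{i\ne k}\ell_i^2$ have weight at most $4K-2$. This polynomial is singular at every $\bp_i$ with $i\ne k$, and its value and gradient at $\bp_k$ are arbitrary. So $\bm T_{4K-2}$ is injective for every scene, and part 2 of Lemma~\ref{l:two} gives the upper bound.

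For the aligned scene, $\tilde\bp_k=\tilde z_k\be$ and $\tilde b_k$ is real. The divided difference of a function $\phi$ at the doubled nodes $\tilde z_1,\tilde z_1,\dots,\tilde z_K,\tilde z_K$ has the form
\begin{equation*}
\sum_k\big(\alpha_k\phi(\tilde z_k)+\beta_k\phi'(\tilde z_k)\big),\quad\beta_k=\prod_{i\ne k}(\tilde z_k-\tilde z_i)^{-2}.
\end{equation*}
It annihilates polynomials of degree at most $2K-2$. Take $\delta\tilde b_k=\alpha_k$ and $\delta\tilde\bp_k=(\beta_k/\tilde b_k)\be$, which is real. Then $\bt[\bp^\gamma]=0$ unless $\gamma_1=\gamma_2=0$ and $\gamma_3\ge2K-1$. So $\bm T_{4K-3}\bt=\bm0$. For large $d$, $\|\bt\|\le C$ and $\|\delta\tilde\bp_k\|\ge c$. Part 1 of Lemma~\ref{l:two} gives the lower bound. \qed

\subsection{Proof of Proposition \ref{p:conv}}\label{a:conv}
By Proposition~\ref{p:rank}, and directly when $m=2$, $\bm T_{m-1}$ is not injective for any scene. A unit vector in its kernel gives $\tr\CC\ge cB_m$ by part 1 of Lemma~\ref{l:two}. For a generic scene, this vector can be chosen with $\|\delta\tilde\bp_k\|\ge c$, as in Appendix~\ref{a:main}. This proves part 1.

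For part 2, use the original coordinates. With $\bm y=\bw/d$, the ratio $g(\bw,d\be+\bp)/g(\bw,d\be)$ equals
\begin{equation*}
\frac{\|\be-\bm y\|}{\|\be-\bm y+\bp/d\|}\,e^{-\jj\nu d(\|\be-\bm y+\bp/d\|-\|\be-\bm y\|)} .
\end{equation*}
This function and its $\bp$-gradient have bounded $\bm y$-derivatives of each order on $\|\bm y\|\le1/2$, uniformly for large $d$. In the Rx factors of $\delta\bm H$, replace both by their Taylor polynomials of degree $q$ in $\bm y$. Each entry changes by $O(d^{-2}\eta^{q+1})\|\bt\|$.

Since the Rx is planar, the modified matrix has its columns in a fixed space of complex dimension at most $(q+1)(q+2)/2$. After multiplication by $\bm X$, its rows lie in a fixed space of complex dimension $r$. The product thus ranges over a space of real dimension at most $r(q+1)(q+2)<5K$, and vanishes for some unit $\bt$. For this $\bt$, \eqref{fim} gives $\bt^T\FF\bt\le C/B_{q+1}$, and so $\tr\CC\ge cB_{q+1}$. \qed

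\end{document}
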